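\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf THE BOHR RADIUS OF THE MATRIX BALL AND OF THE SCHATTEN CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the Bohr radius of the unit ball in the
Schatten $p$-norm on $n\times n$ matrices, for all $1\le p\le\infty$. It is
$\kappa_p(\log n)^{1-1/\min(p,2)}/n$ with an explicit constant $\kappa_p$,
which equals $\sqrt2$ for $2\le p<\infty$ and drops to $1$ at $p=\infty$. For
a classical Cartan domain of large dimension $N$ and rank $r$ the Bohr radius
is asymptotic to $\sqrt{\log(N/r)/N}$. Along the way we prove a
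Hardy--Littlewood inequality for multilinear forms on Schatten classes.
\end{abstract}

\section{Introduction}

A classical theorem of Bohr \cite{Bohr} says that if a power series is bounded
by $1$ in the unit disc, then the sum of the moduli of its terms is at most
$1$ in the disc of radius $1/3$. More generally, let $B$ be the open unit ball
of a norm on $\C^N$. Its {\it Bohr radius} $K(B)$ is the largest $t\le1$ such
that
$$
M_f(z):=\sum_\alpha|c_\alpha z^\alpha|\le\sup_B|f|,\qquad z\in tB,
$$
for every bounded holomorphic function $f$ on $B$ with Taylor series
$\sum c_\alpha z^\alpha$.

The problem of finding the behaviour of $K(B)$ in high dimension goes back to
Dineen and Timoney \cite{DT} and to Boas and Khavinson \cite{BK}. For the
polydisc, the order $\sqrt{\log N/N}$ was established in \cite{DFOOS}, and
Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} showed that this is the
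exact asymptotics. The order for $\ell_p^N$ was found by Defant and Frerick
\cite{DF}, following \cite{Ai,Bo}; other Banach lattices are treated in
\cite{DGMMM}. All these balls are Reinhardt domains, and the lower estimates
for $K(B)$ rest on integration over tori.

The simplest natural balls without this property are the matrix ball and,
more generally, the balls
$$
B_p^n=\{z\in\Mat_n:\ \|z\|_p<1\},\qquad 1\le p\le\infty,\quad p\ne2.
$$
Here $\|z\|_p$ is the $\ell_p$-norm of the singular values, and the
coordinates are the matrix entries. Comparison with the Euclidean ball
$B_2^n$ locates $K(B_p^n)$ only within a factor $n^{|1/2-1/p|}$ in each
direction. This factor is the unconditional constant of the matrix units, see
\cite{Ne}. A version of Bohr's theorem for Cartan domains is proved in
\cite{LW}, but it concerns homogeneous components rather than monomials. As
far as we know, even the order of $K(B_p^n)$ has not been determined for
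$p\ne2$, and no value has been conjectured.

We prove that, for fixed $p$ and $n\to\infty$,
\begin{equation}\label{main}
K(B_p^n)\sim
\begin{cases}
\sqrt{\log n}\,/n, & p=\infty,\\
\sqrt{2\log n}\,/n, & 2\le p<\infty,\\
\kappa_p\,(\log n)^{1-1/p}/n, & 1\le p<2,
\end{cases}
\end{equation}
with $\kappa_p$ given by (\ref{kappa}). These are theorems \ref{ball},
\ref{large} and \ref{small}. The Euclidean case $p=2$ is included for
completeness only.

In our proof the torus is replaced by the manifolds of partial isometries of
a given rank. For $p\ge2$ we take the Shilov boundary $U_n$ of the matrix
ball, while for $p<2$ the rank is proportional to the degree of the
polynomial. The reduction to homogeneous polynomials is taken from
\cite{BK,DGM}. From \cite{BPS} we borrow the idea of spending a multilinear
inequality on a few variables and averaging over the rest. Upper estimates by
random polynomials are traditional \cite{DT,BK,Bo,DGM,Ba}; here the
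polynomials have to be adapted to the matrix structure. The remaining
classical Cartan domains are treated in the appendix.

Throughout, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm of a vector, a
matrix or a tensor, $\langle a,b\rangle=\sum a_ib_i$ is the bilinear pairing,
and $1/p+1/q=1$. The letter $C$ stands for constants that depend neither on
the dimension nor on the degree $k$.

\section{A reduction to homogeneous polynomials}

Write $\|f\|=\sup_B|f|$. Let $\chi_k=\chi_k(B)$ be the least constant such
that $M_f(z)\le\chi_k\|f\|$ for all $z\in\overline B$ and all homogeneous
polynomials $f$ of degree $k$. The next lemma is standard \cite{BK,DGM}.

\begin{lemma}\label{red}
i) $K(B)\le\chi_k^{-1/k}$ for every $k\ge1$.

ii) If $\sum_{k\ge1}t^k\chi_k\le1/2$, then $K(B)\ge t$.
\end{lemma}

{\bf Proof.} Statement i) follows by homogeneity. For ii), let $\|f\|\le1$
and let $f=\sum f_k$ be the homogeneous expansion. Wiener's inequality
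$|a_k|\le1-|a_0|^2$ for functions bounded by $1$ in the disc, applied to
$\zeta\mapsto f(\zeta z)$, gives $\|f_k\|\le2(1-|f_0|)$. So on $tB$ we have
$M_f\le|f_0|+2(1-|f_0|)\sum_{k\ge1}t^k\chi_k\le1$. \hfill$\square$

\medskip

If $f$ is homogeneous of degree $k$, then
\begin{equation}\label{cauchy}
|d^jf(z)(h_1,\dots,h_j)|\le(ek)^j\|f\|,\qquad z,h_1,\dots,h_j\in\overline B.
\end{equation}
Indeed, $|f(z+\sum\zeta_ih_i)|\le(1+j/k)^k\|f\|\le e^j\|f\|$ for
$|\zeta_i|=1/k$, and Cauchy's inequality applies.

\begin{lemma}\label{sum}
Let $B$ run over a sequence of balls, and let $N,\nu,L$ be positive numbers
attached to them, with $L\to\infty$ and $L/\nu\to0$. Suppose that for a fixed
$j\ge1$
$$
\chi_k^2\le Ck^C\,e^{-L}\,\frac{N^k(1+k/\nu)^k}{k!}\qquad(k\ge j),
$$
and that $\chi_k^2=o((N/L)^k)$ for $1\le k<j$. Then
$K(B)\ge(1-o(1))\sqrt{L/N}$.
\end{lemma}

{\bf Proof.} Fix $0<\theta<1$ and $\delta>0$ with $\theta^2(1+\delta)<1$, and
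put $t=\theta\sqrt{L/N}$. The quantity $e^{-L}L^k(1+k/\nu)^k/k!$ is at most
$(1+\delta)^k$ for $k\le\delta\nu$. For $k>\delta\nu$ it is at most
$(eL(1/k+1/\nu))^k$, which is at most $1$ far enough along the sequence. Thus
eventually $t^{2k}\chi_k^2\le Ck^C(\theta^2(1+\delta))^k$ for all $k\ge j$.
Moreover $t^k\chi_k\to0$ for each fixed $k$. By dominated convergence
$\sum t^k\chi_k\to0$, and lemma \ref{red} applies. \hfill$\square$

\medskip

We pass to lower estimates of $\chi_k$. A {\it standard Gaussian} vector has
independent complex Gaussian coordinates $g_i$ with $\E|g_i|^2=1$, so that
$\E|g_i|=\sqrt\pi/2>1/2$. The Sudakov--Fernique inequality \cite{Ve} says that
$\E\sup X_z\le\E\sup Y_z$ for centred real Gaussian processes with
$\E(X_z-X_w)^2\le\E(Y_z-Y_w)^2$.

Let $F$ be a homogeneous polynomial map of positive degree with
$|F(z)-F(w)|\le\Lambda|z-w|$ on a ball $B$, and let $G,g$ be standard Gaussian
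vectors. By homogeneity, the supremum of the modulus of $\langle G,F\rangle$
equals that of its real part. Hence
\begin{equation}\label{sf}
\E\sup_{z\in B}|\langle G,F(z)\rangle|\le
\Lambda\,\E\sup_{z\in B}|\langle g,z\rangle|.
\end{equation}

\begin{lemma}\label{gauss}
Let $\Pi:\C^N\to\C^d$ be a linear map with $|\Pi z|\le1$ on $B$. Let
$w=\sum w_ae_a\in\overline B$, where $e_a$ are the coordinate vectors, and put
$S=\sum_a|w_a|\,|\Pi e_a|$. Then
$$
\chi_k\ge\frac{S^k}{2k\sqrt{d\,k!}},\qquad\mbox{and hence}\qquad
K(B)\le(1+o(1))\frac{\sqrt{\log d}}{S}\quad(d\to\infty).
$$
\end{lemma}

{\bf Proof.} Put $f(z)=\langle G,(\Pi z)^{\otimes k}\rangle$, with $G$ standard
Gaussian. The map $v\mapsto v^{\otimes k}$ is $k$-Lipschitz on the Euclidean
unit ball of $\C^d$, so $\E\|f\|\le k\sqrt d$ by (\ref{sf}).

Given $\alpha$, let the list $v_1,\dots,v_k$ consist of the vectors $\Pi e_a$,
each repeated $\alpha_a$ times. The coefficient
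$$
c_\alpha=\frac1{\alpha!}\Big\langle G,\sum_{\sigma\in S_k}
v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(k)}\Big\rangle
$$
is Gaussian with variance $k!\,\mathrm{per}\,\Gamma/\alpha!^2$, where $\Gamma$
is the Gram matrix of the list. By Marcus' inequality \cite{Mar}, the
permanent of a positive semidefinite matrix is at least the product of its
diagonal entries. Therefore
$$
\E M_f(w)\ge\frac{\sqrt{k!}}2\sum_{|\alpha|=k}\frac1{\alpha!}
\prod_a\big(|w_a|\,|\Pi e_a|\big)^{\alpha_a}=\frac{S^k}{2\sqrt{k!}}.
$$
The first claim follows from $\E M_f(w)\le\chi_k\E\|f\|$. For the second, use
lemma \ref{red} with $k=\lceil\log d\,\rceil$ and Stirling's formula.
\hfill$\square$

\section{Invariant integrals over partial isometries}

The Fischer norm of a polynomial $f=\sum c_\alpha z^\alpha$ is defined by
$\|f\|_F^2=\sum\alpha!\,|c_\alpha|^2$. If $f$ is homogeneous of degree $k$,
the Cauchy--Schwarz inequality and a computation on monomials give
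\begin{equation}\label{fischer}
M_f(z)^2\le\frac{|z|^{2k}}{k!}\,\|f\|_F^2,\qquad
\sum_{a_1,\dots,a_j}\|\partial_{a_1}\cdots\partial_{a_j}f\|_F^2=
\frac{k!}{(k-j)!}\,\|f\|_F^2\quad(j\le k).
\end{equation}

For $1\le\rho\le n$ let $\mu_\rho$ be the $U_n\times U_n$-invariant
probability measure on the set of partial isometries of rank $\rho$ in
$\Mat_n$. Thus $\mu_n$ is the Haar measure on the Shilov boundary $U_n$.

\begin{proposition}\label{int}
Let $g$ be a homogeneous polynomial of degree $l$ on $\Mat_n$. Then

i) $\displaystyle\|g\|_F^2\le n(n+1)\cdots(n+l-1)\int|g|^2d\mu_n$;

ii) $\displaystyle\|g\|_F^2\le\frac{n^{2l}}{l!\binom\rho l}\int|g|^2d\mu_\rho$
whenever $l\le\rho\le n$.
\end{proposition}

{\bf Proof.} We use the following classical facts \cite{Hua,Mac}. Under
$U_n\times U_n$, the homogeneous polynomials of degree $l$ split into pairwise
inequivalent irreducible modules $P_\lambda$, indexed by the partitions
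$\lambda$ of $l$ with at most $n$ rows. One has
$\dim P_\lambda=s_\lambda(1^n)^2$, where $s_\lambda$ is the Schur function.
The Fischer reproducing kernel of $P_\lambda$ is $s_\lambda(zw^*)/h_\lambda$,
where $h_\lambda$ is the product of the hook lengths. Finally
$s_\lambda(1^\rho)=(\rho)_\lambda/h_\lambda$, where
$(\rho)_\lambda=\prod(\rho+c)$ and $c$ runs over the contents (column index
minus row index) of the boxes of $\lambda$.

By Schur's lemma, the $P_\lambda$ are orthogonal in $L^2(\mu_\rho)$, and on
each of them the scalar product of $L^2(\mu_\rho)$ is a multiple of the
Fischer product. To find the multiple, integrate the reproducing kernel along
the diagonal and divide by $\dim P_\lambda$. We get
\begin{equation}\label{orbit}
\int|g|^2d\mu_\rho=\sum_\lambda\frac{(\rho)_\lambda}{(n)_\lambda^2}\,
\|g_\lambda\|_F^2.
\end{equation}
For $\rho=n$ this is Hua's expansion of the Cauchy--Szeg\H o kernel.

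Number the boxes of $\lambda$ row by row, by $i=0,\dots,l-1$. The content $c$
of box $i$ satisfies $|c|\le i$ and $n+c>0$. This gives i). For ii) it
suffices to check that
$$
\frac{(n+c)^2}{\rho+c}\le\frac{n^2}{\rho-i},\qquad|c|\le i<\rho\le n.
$$
This is clear for $c\le0$. For $c>0$ we have $n+c\le n(\rho+c)/\rho$, so the
left side is at most $n^2(\rho+c)/\rho^2\le n^2/(\rho-c)$. \hfill$\square$

\section{The matrix ball}

\begin{theorem}\label{ball}
$K(B_\infty^n)\sim\sqrt{\log n}\,/n$ as $n\to\infty$.
\end{theorem}

Thus the Bohr radius of the matrix ball is asymptotically $\sqrt2$ times
smaller than that of the polydisc of the same dimension.

\medskip

{\bf Proof.} We start with an estimate that holds for all $2\le p\le\infty$.
In this range $\|z\|_p\le|z|\le n^{1/2-1/p}\|z\|_p$. Let $f$ be homogeneous of
degree $k$ and bounded by $1$ on $B_p^n$. For unitary $u$ the point
$n^{-1/p}u$ lies in the closed ball, so $|df(n^{-1/p}u)|\le ek$ by
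(\ref{cauchy}). Apply proposition \ref{int} i) to the first derivatives of
$f$. By (\ref{fischer}),
$$
k\|f\|_F^2\le(n+k)^{k-1}\,n^{2(k-1)/p}\,e^2k^2.
$$
The first relation in (\ref{fischer}) now yields
\begin{equation}\label{first}
\chi_k(B_p^n)^2\le e^2k\;n^{-1-2/p}\;\frac{n^{2k}(1+k/n)^k}{k!}.
\end{equation}
For $p=\infty$, lemma \ref{sum} with $N=n^2$, $\nu=n$, $L=\log n$ gives the
lower estimate.

For the upper estimate use lemma \ref{gauss} with $d=n$ and $\Pi z=zv$, where
$v=n^{-1/2}(1,\dots,1)^T$. Take for $w$ the unitary Fourier matrix $\Phi_n$,
whose entries have modulus $n^{-1/2}$. Then $S=n^2\cdot n^{-1/2}\cdot
n^{-1/2}=n$. \hfill$\square$

\section{A Hardy--Littlewood inequality and the case \boldmath$2\le p<\infty$}

\begin{theorem}\label{large}
If $2\le p<\infty$, then $K(B_p^n)\sim\sqrt{2\log n}\,/n$ as $n\to\infty$.
\end{theorem}

For the lower estimate we must improve the factor $n^{-1-2/p}$ in
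(\ref{first}) to about $n^{-2}$. This is impossible for $k=1$, but becomes
possible once $k\ge p/2$. The reason is a matrix analogue of the inequality of
Hardy, Littlewood and Praciano-Pereira \cite{HL,PP}, which bounds the
$\ell_2$-norm of the coefficients of a $j$-linear form by its norm on
$\ell_{2j}$.

\begin{proposition}\label{hl}
For every $j\ge1$ there is $C_j$ such that, for all $n\ge2$ and all $j$-linear
forms $T$ on $\Mat_n$,
$$
|T|\le C_j\,(\log n)^j\,n^{(j-1)/2}
\max_{\|z_1\|_{2j},\dots,\|z_j\|_{2j}\le1}|T(z_1,\dots,z_j)|.
$$
\end{proposition}

The example $T=\mathrm{tr}(z_1\cdots z_j)$ shows that the power of $n$ is
optimal.

\medskip

{\bf Proof.} The case $j=1$ is trivial. Let $j\ge2$ and $|T|=1$. We may assume
that $n$ is large, and constants are allowed to depend on $j$. A linear form
$\langle A,\cdot\,\rangle$ is identified with the matrix $A$. We first insert
random sign matrices into $T$, and then replace them one at a time by
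multiples of partial isometries.

Let $\mathcal M_\rho$ be the set of matrices $z$ of rank at most $\rho$ with
$|z|\le n^j$. Given matrices $u_2,\dots,u_j$, put, for $1\le i<j$ and
$1\le\rho\le n$,
$$
\mathcal A_{i,\rho}=\{T(z_1,\dots,z_i,\,\cdot\,,u_{i+2},\dots,u_j)-F:\
z_1,\dots,z_i,F\in\mathcal M_\rho\}.
$$

\begin{lemma}\label{signs}
There are matrices $u_2,\dots,u_j$ with entries $\pm1$ such that
$|T(\,\cdot\,,u_2,\dots,u_j)|^2\ge1/2$ and, for all $i$ and $\rho$,
\begin{equation}\label{unif}
|\langle A,u_{i+1}\rangle|\le C\sqrt{n\rho\log n}\;|A|+n^{-j},\qquad
A\in\mathcal A_{i,\rho}.
\end{equation}
\end{lemma}

{\bf Proof} of lemma \ref{signs}. Choose all signs independently at random.
The variable $|T(\,\cdot\,,u_2,\dots,u_j)|^2$ has mean $1$ and does not exceed
$n^{2j-2}$. So it is at least $1/2$ with probability at least $n^{2-2j}/2$.

Fix $i$ and $\rho$, and condition on $u_{i+2},\dots,u_j$. Every element of
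$\mathcal M_\rho$ is a product of an $n\times\rho$ matrix and a $\rho\times n$
matrix, both of Euclidean norm at most $n^j$. Hence $\mathcal A_{i,\rho}$ lies
in the image of a ball of radius $n^C$ and real dimension at most $4jn\rho$
under an $n^C$-Lipschitz map. It therefore has an $n^{-j-3}$-net with at most
$\exp(C_1n\rho\log n)$ elements, and this net does not depend on $u_{i+1}$.

By Hoeffding's inequality, for a fixed $A$ the event
$|\langle A,u_{i+1}\rangle|>x|A|$ has probability at most $4e^{-x^2/2}$. Take
$x=C\sqrt{n\rho\log n}$ with $C$ large. Then, with probability at least
$1-n^{-3j}$, this event occurs at no point of the net. In that case
(\ref{unif}) holds, since $|u_{i+1}|=n$ and $(x+n)n^{-j-3}\le n^{-j}$. It
remains to note that $jn\cdot n^{-3j}<n^{2-2j}/2$. \hfill$\square$

\medskip

Fix such $u_2,\dots,u_j$. Taking $\rho=1$ and $z_1=0$ in (\ref{unif}), we see
that $\|u_{i+1}\|_\infty\le C\sqrt{n\log n}$.

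For a matrix $A$ with singular values $a_1\ge\dots\ge a_n$, put
$$
W_\rho(A)=\max_{\rho\le\tau\le n}\frac{a_1+\dots+a_\tau}{\sqrt\tau}.
$$
Then $a_\tau\le W_\rho(A)/\sqrt\tau$ for $\tau\ge\rho$, whence
\begin{equation}\label{tail}
\sum_{\tau\ge\rho}a_\tau^2\le(1+\log n)\,W_\rho(A)^2.
\end{equation}
Let the maximum be attained at $\tau$. The singular value decomposition gives
a matrix $z$, equal to $\tau^{-1/(2j)}$ times a partial isometry of rank
$\tau$, such that
\begin{equation}\label{choice}
\|z\|_{2j}=1,\qquad\langle A,z\rangle=\tau^{(j-1)/(2j)}\,W_\rho(A).
\end{equation}

We construct by induction matrices $z_1,\dots,z_j$ with $\|z_i\|_{2j}=1$, of
ranks $\rho_1\le\dots\le\rho_j$, such that
\begin{equation}\label{ind}
V_i:=|T(z_1,\dots,z_i,u_{i+1},\dots,u_j)|\ge
(C\log n)^{-i}\,n^{-(i-1)/2}\,\rho_i^{(j-i)/(2j)}.
\end{equation}
For $i=1$, apply (\ref{tail}) and (\ref{choice}) with $\rho=1$ to
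$A=T(\,\cdot\,,u_2,\dots,u_j)$.

Suppose that $z_1,\dots,z_i$ are constructed, with $i<j$. Put $\rho=\rho_i$ and
$A=T(z_1,\dots,z_i,\,\cdot\,,u_{i+2},\dots,u_j)$. Let $F$ be the sum of the
first $\rho$ terms in the singular value decomposition of $A$. Then
$A-F\in\mathcal A_{i,\rho}$, so (\ref{unif}) and (\ref{tail}) give
\begin{align*}
V_i=|\langle A,u_{i+1}\rangle|&\le\|F\|_1\|u_{i+1}\|_\infty+
C\sqrt{n\rho\log n}\;|A-F|+n^{-j}\\
&\le C\sqrt{n\rho}\,\log n\;W_\rho(A)+n^{-j}.
\end{align*}
By (\ref{ind}), $V_i\ge2n^{-j}$ for large $n$. Consequently
$$
W_\rho(A)\ge(C\log n)^{-i-1}\,n^{-i/2}\,\rho^{-i/(2j)}.
$$
Choose $z_{i+1}$ by (\ref{choice}), and put $\rho_{i+1}=\tau$. Since
$\tau\ge\rho$, we obtain (\ref{ind}) for $i+1$. For $i=j$, inequality
(\ref{ind}) is the statement of proposition \ref{hl}. \hfill$\square$

\medskip

{\bf Proof} of theorem \ref{large}. Fix an integer $j\ge p/2$. Let $f$ be
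homogeneous of degree $k\ge j$ and bounded by $1$ on $B_p^n$. Since
$\|h\|_p\le n^{1/p-1/(2j)}\|h\|_{2j}$, proposition \ref{hl} and
(\ref{cauchy}) show that for unitary $u$
$$
|d^jf(n^{-1/p}u)|^2\le Ck^{2j}(\log n)^{2j}\,n^{j-2+2j/p}.
$$
Apply proposition \ref{int} i) to the derivatives of order $j$. By
(\ref{fischer}),
$$
\|f\|_F^2\le(n+k)^{k-j}n^{2(k-j)/p}\cdot Ck^{2j}(\log n)^{2j}n^{j-2+2j/p}.
$$
As $|z|^2\le n^{1-2/p}$ on $B_p^n$, it follows that
$$
\chi_k^2\le Ck^{2j}\,\frac{(\log n)^{2j}}{n^2}\cdot
\frac{n^{2k}(1+k/n)^k}{k!},\qquad k\ge j.
$$
The degrees $k<j$ are covered by (\ref{first}). Lemma \ref{sum} with $N=n^2$,
$\nu=n$ and $L=2\log n-2j\log\log n$ gives the lower estimate.

For the upper estimate use lemma \ref{gauss} with $d=n^2$,
$\Pi z=n^{1/p-1/2}z$ and $w=n^{-1/p}\Phi_n$. Again $S=n$. \hfill$\square$

\section{Random sums of minors and the case \boldmath$1\le p<2$}

Fix $1\le p<2$. The function $-\log(1-x)/x$ increases from $1$ to $\infty$ on
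$(0,1)$, so there is a unique $s\in(0,1)$ with
\begin{equation}\label{s}
1-s=e^{-2s/p}.
\end{equation}
Put
\begin{equation}\label{kappa}
\kappa_p=\Big(1+\frac q2\Big)^{1/q}s^{1/p-1/2}\,(1-s)^{1/2}.
\end{equation}
Here and below, for $p=1$ every power with exponent $1/q$ or $k/q$ is read as
$1$.

\begin{theorem}\label{small}
If $1\le p<2$, then $K(B_p^n)\sim\kappa_p(\log n)^{1/q}/n$ as $n\to\infty$.
\end{theorem}

For the trace norm this says that $nK(B_1^n)\to\sqrt{s(1-s)}=0.402\ldots$ As
$p\to2$, one has $\kappa_p\to\sqrt2$.

In the proof we use the notation
$$
\beta=(es)^{1/p}\sqrt{\frac{1-s}s},\qquad\gamma=\frac12+\frac1q,\qquad
\mbox{so that}\qquad\kappa_p=\frac\beta e\,(eq\gamma)^{1/q}.
$$
Let $\wedge^lz$ be the matrix of all $l\times l$ minors of $z$. The following
lemma shows that on $B_p^n$ the norm $|\wedge^lz|$ is almost maximal at the
normalized partial isometries of rank about $l/s$. This is why the upper and
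lower estimates match.

\begin{lemma}\label{minors}
i) If $\|z\|_p\le1$ and $l\ge1$, then $|\wedge^lz|\le(\beta\,l^{-1/p})^l$.

ii) If $\rho=\lceil l/s\rceil$ and $l\to\infty$, then
$\big(\rho^{-l/p}\binom\rho l^{1/2}\big)^{1/l}\sim\beta\,l^{-1/p}$.
\end{lemma}

{\bf Proof.} The function $v^{-p/2}\log(1+v)$ tends to zero as $v\to0$ and as
$v\to\infty$. By (\ref{s}), its only critical point is $v_0=s/(1-s)$. Hence
$$
\log(1+v)\le\frac{2s}p\,(v/v_0)^{p/2},\qquad v\ge0.
$$
Let $x_i$ be the singular values of $z$. Then $|\wedge^lz|^2$ is the $l$-th
elementary symmetric function of the $x_i^2$. With $y=v_0(l/s)^{2/p}$ we get
$$
y^l\,|\wedge^lz|^2\le\prod_i(1+yx_i^2)\le
\exp\Big(\frac{2l}p\sum_ix_i^p\Big)\le e^{2l/p},
$$
which is i). By Stirling's formula and (\ref{s}),
$$
\binom\rho l^{1/l}\to\frac{(1-s)^{-(1-s)/s}}s=e^{2/p}\,\frac{1-s}s,
$$
which gives ii). \hfill$\square$

\medskip

{\bf Proof} of theorem \ref{small}. We begin with the upper estimate. Let
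$k\to\infty$ with $k=O(\log^2n)$, and put $l=k-1$. Consider
$$
f(z)=\langle G,\wedge^kz\rangle=\sum_{\#I=\#J=k}G_{IJ}\det z_{IJ},
$$
with $G$ standard Gaussian. Distinct minors have no monomials in common. The
matrix $w$ with all entries $1/n$ has $\|w\|_p=1$, and
$$
\E M_f(w)=\frac{\sqrt\pi}2\binom nk^2\frac{k!}{n^k}\sim
\frac{\sqrt\pi}2\cdot\frac{n^k}{k!}.
$$

Let $P_k$ be the orthogonal projection of $(\C^n)^{\otimes k}$ onto the
antisymmetric tensors, so that $\wedge^kz=P_kz^{\otimes k}P_k$. The derivative
of this map in the direction $h$ is $kP_k(h\otimes\wedge^lz)P_k$, whose
Hilbert--Schmidt norm is at most $k|h|\,|\wedge^lz|$. By lemma \ref{minors}
and convexity, (\ref{sf}) applies with $\Lambda=k(\beta l^{-1/p})^l$.

A standard Gaussian $n\times n$ matrix $g$ satisfies
$\E\|g\|_\infty\le C\sqrt n$, see \cite{Ve}. Hence $\E\|g\|_q\le Cn^\gamma$
and
$$
\E\|f\|\le Ck\,(\beta l^{-1/p})^l\,n^\gamma.
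$$
From $\E M_f(w)\le\chi_k\E\|f\|$ and lemma \ref{red} we conclude that
$$
K(B_p^n)\le(1+o(1))\,\frac\beta e\cdot\frac{k^{1/q}\,n^{\gamma/k}}n.
$$
Taking $k=\lceil q\gamma\log n\rceil$ for $p>1$, and $k=\lceil\log^2n\rceil$
for $p=1$, gives the upper estimate.

We turn to the lower estimate. Now $|z|\le\|z\|_p\le n^{1/p-1/2}|z|$. Let $f$
be homogeneous of degree $k$ and bounded by $1$ on $B_p^n$. By (\ref{cauchy}),
$|df(z)|\le ek\,n^{1/p-1/2}$ on the closed ball.

Suppose first that $k\le sn$. Put $l=k-1$ and
$\rho=\max(1,\lceil l/s\rceil)$, so that $l\le\rho\le n$. For a partial
isometry $u$ of rank $\rho$ we have $\|\rho^{-1/p}u\|_p=1$. Apply proposition
\ref{int} ii) to the first derivatives of $f$:
$$
k\|f\|_F^2\le\frac{n^{2l}}{l!\binom\rho l}\,\rho^{2l/p}\,e^2k^2\,n^{2/p-1}.
$$
By (\ref{fischer}),
$$
\chi_k\le b_k\,n^{k-\gamma},\qquad
b_k=\frac{e\,\rho^{l/p}}{l!\,\binom\rho l^{1/2}}.
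$$
The numbers $b_k$ do not depend on $n$, and
$b_k^{1/k}\sim(e/\beta)k^{-1/q}$ by lemma \ref{minors}.

Fix $0<\theta<\theta_1<1$ and put $t=\theta\kappa_p(\log n)^{1/q}/n$. Then
$$
t^k\chi_k\le C\theta_1^k\cdot n^{-\gamma}
\Big(\frac{eq\gamma\log n}k\Big)^{k/q},\qquad k\le sn.
$$
Since $(ex/k)^k\le e^x$ for $x>0$, the factor after $C\theta_1^k$ is at most
$1$. For fixed $k$ it tends to zero. Hence $\sum_{k\le sn}t^k\chi_k\to0$.

Suppose now that $k>sn$. Proposition \ref{int} i), applied to $f$ itself,
gives
$$
\chi_k^2\le n^{2k/p}\binom{n+k-1}k\le\big(n^{2/p}\,2^{1+1/s}\big)^k.
$$
If $p>1$, then $tn^{1/p}\to0$. If $p=1$, then $s>3/4$, because
$\frac43\log4<2$. In that case
$$
t^2n^2\,2^{1+1/s}\le s(1-s)\,2^{1+1/s}<\frac3{16}\,2^{7/3}<1.
$$
In both cases $\sum_{k>sn}t^k\chi_k\to0$. By lemma \ref{red},
$K(B_p^n)\ge t$ for large $n$. This proves theorem \ref{small} and completes
the proof of (\ref{main}). \hfill$\square$

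\section{Appendix. Rectangular matrices and the other classical Cartan domains}

There are four series of classical Cartan domains \cite{Hua}. Types I, II and
III are the unit balls, in the operator norm, in the spaces of $n\times m$
matrices ($m\le n$), of skew-symmetric $n\times n$ matrices, and of symmetric
$n\times n$ matrices. Their ranks are $m$, $\lfloor n/2\rfloor$ and $n$, and
the coordinates are the independent matrix entries. Type IV is the Lie ball
$$
\Big\{z\in\C^N:\ |z|^2+\sqrt{|z|^4-|\langle z,z\rangle|^2}<1\Big\},
$$
of rank $2$.

\begin{theorem}\label{cartan}
Let $D$ be a classical Cartan domain of dimension $N$ and rank $r$. Then,
uniformly in $D$,
$$
K(D)\sim\sqrt{\frac{\log(N/r)}N}\qquad\mbox{as }N\to\infty.
$$
In particular, for $n\times m$ matrices with $m\le n$ one has
$K(D)\sim\sqrt{(\log n)/(mn)}$.
\end{theorem}

{\bf Proof.} Put $\nu=N/r$. In all four series $\nu\to\infty$ as
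$N\to\infty$.

Rescaling the individual coordinates does not change $K(D)$. So, for the lower
estimate, we may assume that they are orthonormal for the invariant scalar
product in which primitive tripotents have length $1$. Then $D$ contains the
Euclidean unit ball and is contained in the ball of radius $\sqrt r$.

We use a theorem of Faraut and Kor\'anyi \cite{FK}. The polynomials split into
subspaces $P_\lambda$, where $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ and
$P_\lambda$ consists of homogeneous polynomials of degree $\sum\lambda_i$.
These subspaces are orthogonal both for the Fischer product and in $L^2$ of
the invariant probability measure $\mu$ on the Shilov boundary. For
$g\in P_\lambda$,
$$
\|g\|_F^2=\prod_{i=1}^r\prod_{c=0}^{\lambda_i-1}
\Big(\nu-\frac a2(i-1)+c\Big)\int|g|^2d\mu,
$$
where $a\ge0$ is a root multiplicity and all factors are positive.

Apply this to the first derivatives of a homogeneous polynomial $f$ of degree
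$k$. By (\ref{cauchy}) and (\ref{fischer}),
$k\|f\|_F^2\le(\nu+k)^{k-1}e^2k^2\|f\|^2$. Since $|z|^2\le r$ on $D$,
$$
\chi_k^2\le e^2k\;\nu^{-1}\,\frac{N^k(1+k/\nu)^k}{k!}.
$$
Lemma \ref{sum} with $L=\log\nu$ gives the lower estimate.

For the upper estimate return to the original coordinates. By lemma
\ref{gauss}, it is enough to exhibit $\Pi$ and $w$ with $S\sim\sqrt N$ and
$\log d\sim\log\nu$. For types I--III take $d=n$ and $\Pi z=zv$, where $v$ is
the unit vector with equal positive coordinates.

For type I let $w$ consist of $m$ columns of $\Phi_n$. Then $S=\sqrt{mn}$.

For types II and III, each off-diagonal coordinate vector has
$|\Pi e_a|=\sqrt{2/n}$. For type III take the symmetric matrix $w=\Phi_n$.
Then $S=1+(n-1)/\sqrt2\sim\sqrt N$.

For type II, the prime number theorem in arithmetic progressions provides a
prime $\ell\equiv3\pmod4$ with $\ell\le n$ and $\ell\sim n$. Let $w$ be the
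$\ell\times\ell$ Paley matrix with entries
$\ell^{-1/2}\big(\frac{x-y}\ell\big)$, bordered by zeros. It is
skew-symmetric. It is also a contraction, because the nonzero eigenvalues of
the circulant block are normalized Gauss sums. Here
$S=\binom\ell2\sqrt{2/(n\ell)}\sim\sqrt N$.

For type IV take $d=N$, $\Pi=\mathrm{id}$ and $w=N^{-1/2}(1,\dots,1)$. Then
$S=\sqrt N$. \hfill$\square$

\end{document}
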